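\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\Om}{\hat\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Block Density Matrix and Entanglement Hamiltonian\\ of the Two-Dimensional AKLT Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an AKLT chain the density matrix of a large block is proportional to a projector. We determine what replaces this structure in two dimensions. Cut the spin-$3/2$ Valence-Bond-Solid (VBS) state on the hexagonal lattice into two mirror halves along a zigzag boundary. We prove that the density matrix is the Gibbs state of a boundary spin chain whose interactions decay exponentially in operator norm, uniformly in the size of the block. The von Neumann and R\'enyi entropies per boundary bond converge. On a cylinder the von Neumann entropy is proportional to the circumference up to an exponentially small error. We also show, on any bipartite graph, that disjoint short cycles crossing the boundary each lower the entropy by a definite amount. This proves the conjecture that the entropy per bond is strictly below $\ln2$ on the square and hexagonal lattices.
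\end{abstract}

\section{Introduction}
\label{intro}

The entanglement between a block of spins and its environment is encoded in the density matrix of the block. The eigenvalues give the von Neumann and R\'enyi entropies. The logarithm, known as the entanglement Hamiltonian, is expected to describe a local system living on the boundary of the block \cite{LH}, \cite{CPSV}. The model of Affleck, Kennedy, Lieb and Tasaki (AKLT) \cite{AKLT} is a standard test of this picture, because its ground state is known on every graph.

Xu, Katsura, Hirano and Korepin diagonalized the density matrix for the homogeneous chain \cite{XKHK1} and the inhomogeneous chain \cite{XKHK2}. Its support is the ground space of the block Hamiltonian, and for a large block it becomes proportional to the identity on that space. They conjectured that its structure generalizes to lattices and graphs. Xu and Korepin \cite{XK} proved that the support always lies in the ground space. Katsura, Kawashima, Kirillov, Korepin and Tanaka \cite{KKKKT} conjectured, with numerical support, that in two dimensions the entropy per boundary bond stays strictly below $\ln2$.

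The numerical work of Cirac, Poilblanc, Schuch and Verstraete \cite{CPSV} and of Lou, Tanaka, Katsura and Kawashima \cite{LTKK} indicates that the entanglement Hamiltonian is a short-range spin chain. An analytic argument for Heisenberg-type boundary couplings was given in \cite{S}. Locality of boundary Hamiltonians is conjectured for gapped tensor network states in general \cite{CGP}, and a strong form of it implies a bulk gap \cite{KLP}.

For the hexagonal model, decay of correlations \cite{KLT}, a gap \cite{PW}, \cite{LSW} and its stability \cite{JNY} are known. A recent preprint \cite{K} approaches the gap through factorization of boundary states (we have not been able to consult its full text). We know of no earlier proof that the entanglement Hamiltonian is local. The obstacle is that the terms in the expansion of the boundary state do not commute, so the usual cluster expansion of the logarithm does not apply. Locality results for logarithms of marginals \cite{BCP}, \cite{Ku} start from a state already known to be thermal. For matrix product density operators the question is studied in \cite{CKB} through the conditional mutual information.

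Let us fix the model. Take a finite graph $\Lambda$ with a positive integer $M_{ij}$ on each bond, and spins $2S_i=\sum_jM_{ij}$. The Hamiltonian is
\begin{equation}
H=\sum_{\langle ij\rangle}\ \sum_{J=S_i+S_j+1-M_{ij}}^{S_i+S_j}C_J(i,j)P_J(i,j),\qquad C_J(i,j)>0, \label{ham}
\end{equation}
where $P_J(i,j)$ projects onto bond spin $J$. The vertices are divided into a block $A$ and an environment $B$, joined by $n$ \emph{cut bonds}. We assume that cut bonds have $M_{ij}=1$. The block Hamiltonian consists of the terms of (\ref{ham}) inside $A$. We write $\rho_A$ for the density matrix of the block, $\mathcal S_\alpha=(1-\alpha)^{-1}\ln\Tr\rho_A^\alpha$ for its R\'enyi entropy, and $\mathcal S_1$ for its von Neumann entropy. Below, $C$ and $c$ denote positive absolute constants.

Our main result concerns a hexagonal block with a zigzag boundary, facing its mirror image. We prove that
\begin{equation}
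\rho_A=U\,\frac{e^{-H_E}}{\Tr e^{-H_E}}\,U^\dagger,\qquad H_E=-2\sum_Ih_I,\qquad \|h_I\|\le Ce^{-c|I|}. \label{main}
\end{equation}
Here $U$ is an isometry from a chain of $n$ spins $1/2$ onto the ground space of the block Hamiltonian, and $h_I$ acts on an interval $I$ of this chain. The key step is a Lieb--Robinson bound \cite{LR} for $H_E$, obtained before $H_E$ is known to be local.

The argument has three parts:
\begin{enumerate}
\item We express $\rho_A$ through overlap matrices and bound its entropy on any bipartite graph (Sections \ref{sec2}, \ref{sec3}).
\item We expand the overlap matrix of the hexagonal lattice and prove that its logarithm is local (Sections \ref{sec4}, \ref{sec5}).
\item We take the large block limit of the entropies (Section \ref{sec6}).
\end{enumerate}

\section{Ground State and Density Matrix of a Block}
\label{sec2}

This section recalls a construction of \cite{KKKKT}, \cite{CPSV}. In terms of Schwinger bosons, the unique ground state of (\ref{ham}) is \cite{AAH}, \cite{KK}
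\[
|\mathrm{VBS}\rangle=\prod_{\langle ij\rangle}(a_i^\dagger b_j^\dagger-b_i^\dagger a_j^\dagger)^{M_{ij}}|\mathrm{vac}\rangle .
\]
Let $|\mathrm{VBS}_A\rangle$ be the same product over the bonds inside $A$. Attach a spin $1/2$ with Pauli matrices $\vec\sigma_e$ to each cut bond $e$, and let $i(e)$ be the end of $e$ in $A$. Define a linear map $\Psi_A$ on $(\mathbb C^2)^{\otimes n}$ by its values on basis vectors: apply to $|\mathrm{VBS}_A\rangle$ the operator $a^\dagger_{i(e)}$ for each up spin and $b^\dagger_{i(e)}$ for each down spin. Define $\Psi_B$ in the same way. Then $|\mathrm{VBS}\rangle$ is proportional to $\Psi_A\otimes\Psi_B$ applied to $n$ singlets.

Insert spin coherent states at every site. Their spinors $\chi=(u,v)^T$ satisfy $2\chi\chi^\dagger=1+\Om\cdot\vec\sigma$ and $2|u_iv_j-v_iu_j|^2=1-\Om_i\cdot\Om_j$. Hence $\Psi_A^\dagger\Psi_A$ is proportional to the \emph{overlap matrix}
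\begin{equation}
G_A=\frac1{Z(A)}\int\prod_{i\in A}d\Om_i\prod_{\langle ij\rangle\subset A}(1-\Om_i\cdot\Om_j)^{M_{ij}}\prod_e(1+\Om_{i(e)}\cdot\vec\sigma_e). \label{overlap}
\end{equation}
Here $d\Om$ is the normalized measure on the sphere, and $Z(A)$ is the integral without the last product.

Moving an operator across a singlet sends $\vec\sigma$ to $-\vec\sigma$. This leaves $G_B$ unchanged, by the symmetry $\Om\to-\Om$. So $\rho_A\propto\Psi_AG_B\Psi_A^\dagger$, and the polar decomposition $\Psi_A\propto UG_A^{1/2}$ gives
\begin{equation}
\rho_A=U\frac{G_A^{1/2}G_BG_A^{1/2}}{\Tr G_AG_B}U^\dagger,\qquad \Tr G_A=\Tr G_B=2^n,\qquad \Tr G_AG_B=\frac{2^nZ(\Lambda)}{Z(A)Z(B)}. \label{rho}
\end{equation}

If no two cut bonds share a vertex, $\Psi_A$ and $\Psi_B$ are injective, since they multiply distinct monomials by a fixed nonzero polynomial. Then $\rho_A$ has rank $2^n$. This is the ground state degeneracy of the block Hamiltonian \cite{XK}, so the support is the whole ground space. If moreover $B$ is the mirror image of $A$, then
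\begin{equation}
\rho_A=U\,G_A^2\,U^\dagger/\Tr G_A^2,\qquad H_E=-2\ln G_A. \label{mirror}
\end{equation}

\section{Entropy of a Block on a Bipartite Graph}
\label{sec3}

A flat spectrum of rank $2^n$ would have entropy $n\ln2$. The next theorem shows that cycles through the boundary rule this out. It requires neither symmetry nor decay of correlations.

\begin{theorem}\label{th1}
Let $\Lambda$ be bipartite. Let $\ell_1,\dots,\ell_N$ be vertex-disjoint cycles, each containing a cut bond. Then for every $\alpha>0$,
\[
\mathcal S_\alpha\le n\ln2-\min(1,\alpha)\,\delta,\qquad \delta=\sum_{k=1}^N\ln\Big(1+\prod_{i\in\ell_k}\frac1{4S_i+2}\Big).
\]
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|G_B^{1/2}G_A^{1/2}\|_1\le2^n$. By (\ref{rho}),
\begin{equation}
\mathcal S_{1/2}\le n\ln2-\ln\frac{Z(\Lambda)}{Z(A)Z(B)}. \label{half}
\end{equation}
Reverse $\Om_i$ on one sublattice, so that every bond factor becomes $1+\Om_i\cdot\Om_j$. Let $w$ be the product of these factors, with multiplicity, over uncut bonds. Then $\int w=Z(A)Z(B)$, and
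\[
Z(\Lambda)=\sum_E\int w\prod_{\langle ij\rangle\in E}\Om_i\cdot\Om_j,
\]
where $E$ runs over sets of cut bonds. Each integrand is a polynomial in Cartesian components with nonnegative coefficients, and every monomial has a nonnegative integral.

Let $\mathcal U$ be a union of some of the cycles, and let $E$ be its set of cut bonds. Obtain $w'$ from $w$ by removing one factor for each uncut bond of $\mathcal U$. Keeping only $\Om_i^z\Om_j^z$ on the bonds of $\mathcal U$ shows that the term $E$ is at least $\int w'\prod_{i\in\mathcal U}(\Om_i^z)^2$. On the sphere,
\[
\int x^{2a}y^{2b}z^{2d+2}=\frac{2d+1}{2(a+b+d)+3}\int x^{2a}y^{2b}z^{2d}.
\]
The degree of $w'$ in $\Om_i$ is at most $2S_i-2$ for $i\in\mathcal U$, and $w\le2^{|\mathcal U|}w'$ pointwise. So the term $E$ is at least $\prod_{i\in\mathcal U}(4S_i+2)^{-1}\int w$. Different unions give different $E$. Summing over them yields $Z(\Lambda)\ge e^\delta Z(A)Z(B)$.

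Since $\mathcal S_\alpha$ is nonincreasing, (\ref{half}) proves the claim for $\alpha\ge1/2$. For $\alpha<1/2$, convexity of $\ln\Tr\rho_A^\alpha$ on $[0,1/2]$ gives $\mathcal S_\alpha\le n\ln2-\alpha\delta/(1-\alpha)$.
\end{proof}

A straight cut through the square or hexagonal lattice is crossed by $\lfloor n/2\rfloor$ disjoint plaquettes. Thus $\mathcal S_1\le(\ln2-c)n$ for $n\ge2$, uniformly in the size of the system. This is the conjecture of \cite{KKKKT}.

\section{Expansion of the Overlap Matrix}
\label{sec4}

From now on all $M_{ij}=1$. Draw the hexagonal lattice as a brick wall with vertices $(p,j)\in\mathbb Z^2$, counting the rows $j$ downwards. Horizontal edges join $(p,j)$ to $(p+1,j)$. Vertical edges join $(p,j)$ to $(p,j+1)$ when $p+j$ is odd. The \emph{half-lattice} is $j\ge0$, and the mirror reflection is $j\to-1-j$. \emph{Column} $i$ consists of the vertices with $p\in\{2i,2i+1\}$. One edge leaves the half-lattice from this column, at $(2i,0)$.

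A \emph{planar block} is any finite subgraph of the half-lattice, with any set of the leaving edges at its vertices as cut bonds. The columns are the sites of the boundary chain; a column without a cut bond carries a one-dimensional space. The \emph{rectangle} $A_{n,m}$ has $n$ columns, $m$ rows and all $n$ cut bonds. The \emph{cylinder} $A^\circ_{n,m}$ is its periodic version, whose boundary is a ring. For cylinders we assume throughout that $n$ exceeds a suitable absolute constant.

On a ring, ``interval'' will mean a proper arc. Suppose that each interval $I$ with $|I|\ge2$ carries a Hermitian operator $W_I$ acting on its sites. Call these weights \emph{admissible} if there are numbers $\omega_k\ge0$ with
\begin{equation}
\|W_I\|\le\omega_{|I|-1},\qquad F(3/2)\le0.29,\qquad\text{where }F(\zeta)=\sum_{k\ge1}\omega_k\zeta^k. \label{adm}
\end{equation}
Define
\begin{equation}
G[W]=\sum_{\{I_1,\dots,I_r\}\ \mathrm{disjoint}}W_{I_1}\cdots W_{I_r}, \label{gas}
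\end{equation}
where the empty family contributes $1$.

\begin{lemma}\label{lem1}
There are admissible $SU(2)$-invariant weights such that $G_A=G[W]$ for a planar block, and $\|G_A-G[W]\|\le n(2/3)^n$ for a cylinder. Each $W_I$ depends only on the part of the block in the columns $I$.
\end{lemma}

\begin{proof}
\emph{Loops and strings.} Expand the products in (\ref{overlap}) as in \cite{KLT}, \cite{KKKKT}. Each $\Om_i$ occurs at most three times, odd powers integrate to zero, and $\int\Om^a\Om^b=\delta_{ab}/3$. The surviving terms are families of vertex-disjoint \emph{loops} $\ell$ and \emph{strings} $\gamma$, where a string is a self-avoiding path joining the ends of two cut bonds $e,e'$. With $|\cdot|$ counting edges, a loop has weight $3^{1-|\ell|}$. A string has weight $w_\gamma=3^{-|\gamma|-1}\vec\sigma_e\cdot\vec\sigma_{e'}$, of norm $3^{-|\gamma|}$. Thus
\begin{equation}
G_A=\sum_\Gamma\frac{Z(A\setminus\Gamma)}{Z(A)}\prod_{\gamma\in\Gamma}w_\gamma, \label{strings}
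\end{equation}
summed over families of disjoint strings.

The \emph{shadow} of a connected object is the set of columns it meets. Its \emph{span} $\spn$ is the size of the shadow minus one. Put $\eps=1/50$, and call a pair of adjacent edges a \emph{corner}. Appendix \ref{app} proves
\begin{align}
\sum_{\ell\ \text{through a given corner}}3^{1-|\ell|}e^{\eps(|\ell|+1)}2^{\spn\ell}&\le\eps, \label{loopbound}\\
\sum_{\gamma\ \text{up to translation}}3^{-|\gamma|}e^{\eps|\gamma|}2^{h(\gamma)/2}&\le0.3659. \label{stringbound}
\end{align}
The first bound holds in the full lattice and on cylinders. The second concerns the half-lattice, and $h(\gamma)$ is the number of horizontal edges. Since $h(\gamma)$ is even, $\spn\gamma\le h(\gamma)/2$.

\emph{Summing the loops.} We use the Koteck\'y--Preiss theorem \cite{KP}. Suppose that polymers with scalar weights $z_\ell$, and functions $a,d\ge0$, satisfy $\sum_{\ell\text{ meets }\ell_0}|z_\ell|e^{a(\ell)+d(\ell)}\le a(\ell_0)$ for every polymer $\ell_0$. Then $\ln Z$ is a sum over clusters $\mathcal C$ (connected sets of polymers) of numbers $\phi(\mathcal C)$ depending only on $\mathcal C$, and
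\[
\sum_{\mathcal C\text{ meets }\ell_0}|\phi(\mathcal C)|\exp\sum_{\ell\in\mathcal C}d(\ell)\le a(\ell_0).
\]

Take $a(\ell)=\eps(|\ell|+1)$ and $e^{d(\ell)}=2^{\spn\ell}$. A loop meeting a different, oriented loop $\ell_0$ must at some common vertex avoid the preceding edge of $\ell_0$. It therefore contains one of $|\ell_0|$ prescribed corners, and one more corner accounts for $\ell_0$ itself. So (\ref{loopbound}) verifies the hypothesis. Similarly, a half-lattice loop meeting a string $\gamma$ contains one of $|\gamma|$ corners: look at the first common vertex, which cannot be the final vertex of $\gamma$. Adding strings and single vertices as polymers of weight zero gives
\begin{equation}
\sum_{\mathcal C\text{ meets }\gamma}|\phi(\mathcal C)|2^{\spn\mathcal C}\le\eps|\gamma|,\qquad
\sum_{\mathcal C\text{ meets a given vertex}}|\phi(\mathcal C)|2^{\spn\mathcal C}\le3\eps. \label{kp}
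\end{equation}
The first sum is over clusters in the rows $j\ge0$; the second needs no such restriction.

The ratio in (\ref{strings}) equals $\exp(-\sum\phi(\mathcal C))$, summed over the clusters in $A$ that meet $\Gamma$. Expand this exponential. A term is now a family of disjoint strings together with a multiset of clusters, each meeting some string. Link two of these objects if their shadows share a column. Both the weight and the constraints factorize over the resulting connected components. Let $W_I$ be the sum of the connected terms with total shadow $I$. Then $G_A=G[W]$ for a planar block, and only (\ref{adm}) remains to be checked.

\emph{Dressed strings.} In each term assign all copies of a cluster to one of the strings it meets. This produces dressed strings $\hat\gamma$ of absolute weight
\[
\mu(\hat\gamma)=3^{-|\gamma|}\prod_{\mathcal C}\frac{|\phi(\mathcal C)|^{n_{\mathcal C}}}{n_{\mathcal C}!},
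\]
where $n_{\mathcal C}$ is the number of copies. Let $\omega_k$ be the sum of $\prod\mu(\hat\gamma)$ over connected families of dressed strings in the half-lattice with disjoint underlying strings and total shadow $[0,k]$. Then $\|W_I\|\le\omega_{|I|-1}$.

Call a dressed string \emph{flat} if it lies in row $0$ and has no clusters, and \emph{rough} otherwise. Its \emph{last column} is the rightmost column of its shadow. For a given last column there is one flat string of each span $k\ge1$, with $\mu=9^{-k}$. By (\ref{kp}) and (\ref{stringbound}), the rough ones satisfy
\begin{equation}
\sum_{\text{rough, given last column}}\mu(\hat\gamma)2^{\spn\hat\gamma}\le0.3659-\sum_{k\ge1}(2/9)^k<0.0802. \label{rough}
\end{equation}

\emph{A tree bound.} Order the members of a connected family by decreasing last column, putting rough before flat in a tie. By connectedness, the last column of each member except the first lies in the shadow of an earlier member. Choose the earliest such member as its parent. Disjointness of the strings and the ordering impose two restrictions.
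\begin{itemize}
\item A flat parent of span $k$ has only rough children. Their last columns are among its $k$ columns other than the last.
\item A rough parent of span $k$ may have rough children in its $k+1$ columns. It has at most one flat child per column, and none in the two columns of its endpoints.
\end{itemize}

Give each member the weight $\mu(\hat\gamma)(3/2)^{\spn\hat\gamma}$. We claim that trees whose root has a given last column have total weight at most $\mu_0=0.219$ if the root is flat, and at most $\mu_1=0.071$ if it is rough. Use induction on the depth. The rough children in one column contribute a factor of at most $e^{\mu_1}<1.0736$, and the optional flat child at most $1+\mu_0$. Since $\frac32e^{\mu_1}(1+\mu_0)<2$, the induction closes by (\ref{rough}) and
\[
\sum_{k\ge1}\Big(\frac{e^{\mu_1}}6\Big)^k<0.218<\mu_0,\qquad \frac{e^{\mu_1}}{1+\mu_0}\cdot0.0802<0.0707<\mu_1 .
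\]
The span of a connected family is at most the sum of the spans of its members. Hence $F(3/2)\le\mu_0+\mu_1=0.29$.

\emph{The cylinder.} Proper arcs have the planar weights. The difference $G_A-G[W]$ is the sum of the connected terms that meet all $n$ columns. Strings lift to the half-lattice, so (\ref{rough}) still holds. Here, if a single dressed string meets every column, we define its last column by the right endpoint of its lifted string. Replace the shadows by intervals of $\mathbb Z$ of the same lengths, with the same last columns modulo $n$. Placing them one at a time along a spanning tree keeps the family connected, and its span is then at least $n-1$. The two restrictions above remain valid. Summing the tree bound over the $n$ positions of the root gives at most $0.29\,n(2/3)^{n-1}$.
\end{proof}

\section{Logarithm of the Overlap Matrix}
\label{sec5}

The lemmas of this section hold for any admissible weights on a chain or a ring. Put $\theta=1.005$. For an interval $J$, let $G_J$ be the sum (\ref{gas}) over intervals inside $J$, with $G_J=1$ if $|J|\le1$.

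To \emph{cut} the link between two neighboring sites means to set to zero all weights that cross it. Fix a link and instead multiply these weights by $s\in[0,1]$, which preserves admissibility. Each term of (\ref{gas}) contains at most one crossing interval, so the result has the form
\[
G_s=G_0+sV .
\]
The \emph{window} $\Delta_j$ consists of the $j$ nearest sites on each side of the link. Our first lemma is an operator version of the classical recursion for ratios of polymer partition functions \cite{GK}.

\begin{lemma}\label{lem2}
The operator $G_s$ is positive definite, and $VG_s^{-1}=\sum_{j\ge1}Y_j$. Here $Y_j$ is a polynomial in $s$ and the weights $W_I$ with $I\subseteq\Delta_j$, and
\[
\sum_j\theta^j\|Y_j\|\le\eta(s):=\frac{0.62}{1-0.62s},\qquad\int_0^1\eta(s)\,ds=-\ln0.38<0.97 .
\]
\end{lemma}

\begin{proof}
Since $1-2\theta/3=0.33>0.29$, there is a $\xi\in[1,3/(2\theta))$ with $F(\theta\xi)=1-1/\xi$. Put $\zeta=\theta\xi$. Convexity of $F$ gives
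\begin{equation}
\xi\zeta F'(\zeta)\le\xi\zeta\,\frac{0.29-F(\zeta)}{3/2-\zeta}=\frac{\zeta-0.71\zeta^2/\theta}{3/2-\zeta}\le0.62 . \label{nu}
\end{equation}
The last step holds because $(0.71/\theta)\zeta^2-1.62\zeta+0.93$ has negative discriminant.

Replace $W_I$ by $z^{|I|-1}W_I$. On power series in $z$ use the submultiplicative norm $\|\sum X_jz^j\|_\theta=\sum\theta^j\|X_j\|$. Let $T_r=G_{[a,r-1]}G_{[a,r]}^{-1}$. Sorting the terms of $G_{[a,r]}$ by the interval that covers $r$ gives
\begin{equation}
T_r^{-1}=1+\sum_{k=1}^{r-a}z^kW_{[r-k,r]}\,T_{r-k}\cdots T_{r-1}. \label{rec}
\end{equation}
Induction on $r$ and the Neumann series yield
\begin{equation}
\|T_r^{-1}-1\|_\theta\le F(\theta\xi)\le0.29,\qquad\|T_r\|_\theta\le\xi\le1/0.71 . \label{T}
\end{equation}
They also show that the coefficient of $z^j$ in $T_r$ involves only weights inside $[r-j,r]$. The mirror statements hold for removing the leftmost site.

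In $V$, a crossing interval $I$ of span $k$ contributes $z^kW_I$ times the sum (\ref{gas}) on the complement of $I$. That sum, multiplied on the right by $G_0^{-1}$, is a product of $k+1$ ratios of the kind just estimated. This is true on a ring as well, where $G_0$ belongs to a chain with its two ends at the link. At most $k$ intervals of span $k$ cross the link. So $N=VG_0^{-1}$ satisfies
\[
\|N\|_\theta\le\sum_kk\,\omega_k\theta^k\xi^{k+1}=\xi\zeta F'(\zeta)\le0.62,
\]
and its coefficient of $z^j$ involves only weights inside $\Delta_j$. The expansion follows from $VG_s^{-1}=N(1+sN)^{-1}$ at $z=1$. Finally, $G_s=(1+sN)G_0$ is Hermitian and invertible for $0\le z\le1$, and equals $1$ at $z=0$. It is therefore positive definite.
\end{proof}

Write $\tau^s_t(X)=G_s^{it}XG_s^{-it}$ and $Y=VG_s^{-1}$. We need two formulas for $\dot L=\partial_s\ln G_s$:
\begin{equation}
\dot L=\frac\pi2\int_{\mathbb R}\frac{\tau^s_t(G_s^{-1/2}VG_s^{-1/2})}{\cosh^2\pi t}\,dt
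=\frac\pi8\int_{\mathbb R}\frac{\tau^s_t(Y+Y^\dagger)}{\cosh^2(\pi t/2)}\,dt . \label{dlog}
\end{equation}
The first is used in \cite{SBT}, and both are relatives of quantum belief propagation \cite{H}. To check them, note that in an eigenbasis of $G_s$ the derivative of the logarithm multiplies matrix elements of $V$ by $(\ln\lambda-\ln\lambda')/(\lambda-\lambda')$. Then use
\begin{equation}
\int_{\mathbb R}\frac{e^{i\omega t}}{\cosh^2at}\,dt=\frac{\pi\omega}{a^2\sinh(\pi\omega/2a)},\qquad|\operatorname{Im}\omega|<2a. \label{ft}
\end{equation}
The second formula and Lemma \ref{lem2} bound the effect of a cut:
\begin{equation}
D:=\ln G_1-\ln G_0,\qquad\|D\|<1 . \label{surface}
\end{equation}

Formula (\ref{dlog}) will show that $D$ is localized near the link once we know that $\tau$ spreads operators slowly. The spreading is in turn controlled by $\dot L$. The next lemma shows that this circular estimate is a contraction. Set
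\[
g(t)=|\cos3(\tfrac12+it)|=\sqrt{\cos^2\tfrac32+\sinh^23t}\ \ge\ \tfrac1{15}.
\]

\begin{lemma}\label{lem3}
Suppose that, for all $s$, $t$ and $j\ge1$, the operator $\tau^s_t(X)$ is within distance $K\theta^jg(t)$ of an operator acting trivially on $\Delta_j$. Then
\[
\|\tau^1_t(X)-\tau^0_t(X)\|\le0.98\,Kg(t).
\]
\end{lemma}

\begin{proof}
The function $\Phi(z)=[G_s^{z-1/2}VG_s^{-z-1/2},X]$ is analytic and bounded on the strip $|\operatorname{Re}z|\le1/2$. On the right edge,
\[
\|\Phi(\tfrac12+it)\|=\|[Y,\tau^s_{-t}(X)]\|\le\sum_j2\|Y_j\|K\theta^jg(t)\le2K\eta(s)g(t).
\]
The same bound holds on the left edge, where $Y^\dagger$ appears. The function $\cos3z$ has no zero in the strip and has modulus $g(t)$ on both edges. The maximum principle for $\Phi(z)/\cos3z$ therefore gives $\|\Phi(it)\|\le2K\eta(s)\cosh3t$. By the first formula in (\ref{dlog}), and (\ref{ft}) at $\omega=\pm3i$,
\[
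\|[\tau^s_t(\dot L),X]\|\le\frac{3K\eta(s)}{\sin(3/2)}\cosh3t .
\]
Duhamel's formula $\partial_s\tau^s_t(X)=i\int_0^t[\tau^s_{t'}(\dot L),\tau^s_t(X)]\,dt'$ now yields
\[
\|\partial_s\tau^s_t(X)\|\le\frac{K\eta(s)}{\sin(3/2)}\sinh3|t| .
\]
Integrate over $s$, and use $\sinh3|t|\le g(t)$ and $0.97/\sin(3/2)<0.98$.
\end{proof}

\begin{lemma}\label{lem4}
Let $X$ act on an interval separated from the link by $q\ge0$ sites. On a ring of $n$ sites, assume that $q$ and the length of the interval are at most $n/4$. Then
\[
\|\tau^1_t(X)-\tau^0_t(X)\|\le C\|X\|\theta^{-q}g(t).
\]
\end{lemma}

\begin{proof}
Take $\|X\|=1$. Label the sites so that the interval ends at $0$ and the link is $(q,q+1)$. Let $K$ be the supremum of $\theta^q\|\tau^1_t(X)-\tau^0_t(X)\|/g(t)$ over $t$, all allowed $q$ and all admissible weights on the given sites. It is finite because the system is finite.

Consider first a chain. If $j\le q$, cutting the link $(q-j,q-j+1)$ changes $\tau^s_t(X)$ by at most $K\theta^{j-q}g(t)$. The result acts trivially on $\Delta_j$. If $j>q$, then $\tau^s_t(X)$ is within $1\le15\,\theta^{j-q}g(t)$ of zero. Lemma \ref{lem3} gives $K\le0.98(K+15)$, so $K\le735$.

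On a ring, for $j\le q$, the same cut opens the ring into a chain. Cut this chain also at $(q+j,q+j+1)$. At least $n/4\ge q$ sites separate this link from the interval along the chain, so the second cut costs at most $735\,\theta^{-q}g(t)$. The result again acts trivially on $\Delta_j$. The case $j>q$ is unchanged. Hence $K\le0.98(K+735)$.
\end{proof}

\begin{lemma}\label{lem5}
Let a second link be separated from the first by $d\ge1$ sites, with $d\le n/8$ on a ring. Let $D'$ be the operator (\ref{surface}) computed after cutting the second link. Then $\|D-D'\|\le C\theta^{-d}$.
\end{lemma}

\begin{proof}
Use the second formula in (\ref{dlog}), with primes for the cut system. For $j\le d$, Lemma \ref{lem2} gives $Y_j=Y_j'$. By Lemma \ref{lem4}, applied to the second link, the two evolutions of $Y_j$ differ by at most $C\|Y_j\|\theta^{j-d}g(t)$. The terms with $j>d$ have total norm at most $2\eta(s)\theta^{-d}$. So the evolved operators $Y$ and $Y'$ differ by at most $C\theta^{-d}g(t)$. Since $3<\pi$, the function $g(t)/\cosh^2(\pi t/2)$ is integrable.
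\end{proof}

We can now define the interaction. For $a<b$ put
\begin{equation}
h_{[a,b]}=\ln G_{[a,b]}-\ln G_{[a,b-1]}-\ln G_{[a+1,b]}+\ln G_{[a+1,b-1]} . \label{h}
\end{equation}
These terms telescope to $\sum_{I\subseteq J}h_I=\ln G_J$. For $b>a+1$, the operator $h_{[a,b]}$ is $D-D'$ for the two outermost links of the chain $[a,b]$. For $b=a+1$ it is $D$. Thus $\|h_I\|\le C\theta^{-|I|}$.

On a ring take two links with $d=\lfloor n/8\rfloor$. Then $\ln G_0$ is the sum of the $h_I$ that do not cross the first link, and $D'$ is the sum of those that cross the first but not the second. The remaining intervals are longer than $d$. Lemma \ref{lem5} therefore gives $\|\ln G[W]-\sum_Ih_I\|\le Ce^{-cn}$.

Finally, (\ref{T}) and $G[W]=(1+N)G_0$ give $\|G[W]^{-1}\|\le C(0.71)^{-n}$. Since $2/3<0.71$, Lemma \ref{lem1} places the overlap matrix of the cylinder between $(1\pm Ce^{-cn})G[W]$. Operator monotonicity of the logarithm gives $\|\ln G_A-\ln G[W]\|\le Ce^{-cn}$. This completes the proof of our main theorem.

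\begin{theorem}\label{th2}
For every planar block of the hexagonal half-lattice,
\[
\ln G_A=\sum_Ih_I,\qquad\|h_I\|\le Ce^{-c|I|},
\]
with constants independent of the block. Each $h_I$ is Hermitian and $SU(2)$ invariant, acts on the boundary spins in $I$, and depends only on the part of the block in the columns $I$. For the cylinder $A^\circ_{n,m}$ the same expansion holds up to an error of norm $Ce^{-cn}$, uniformly in $m$.
\end{theorem}

Together with (\ref{mirror}), this proves (\ref{main}).

\section{Density Matrix in the Large Block Limit}
\label{sec6}

Let the block be $A_{n,m}$ or $A^\circ_{n,m}$, with its mirror image as environment. The sums defining $W_I$ converge absolutely, so the weights have admissible limits as $m\to\infty$. By (\ref{h}), the $h_I$ converge to a translation-invariant interaction with the same exponential bound. This is the boundary spin chain of the infinite system. The entropies behave as follows.

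\begin{theorem}\label{th3}
(i) For each $\alpha>0$, the ratio $\mathcal S_\alpha/n$ has a limit $\bar{\mathcal S}_\alpha$ as $n,m\to\infty$ in any manner. The limit is the same for rectangles and cylinders, is continuous in $\alpha$, and satisfies
\[
0<\bar{\mathcal S}_\alpha<\ln2,\qquad\lim_{\alpha\to0}\bar{\mathcal S}_\alpha=\ln2 .
\]
(ii) On the cylinder, $|\mathcal S_1-n\bar{\mathcal S}^{(m)}|\le Ce^{-cn}$, where $\bar{\mathcal S}^{(m)}$ does not depend on $n$ and tends to $\bar{\mathcal S}_1$ as $m\to\infty$.
\end{theorem}

\begin{proof}[Proof of (i)]
Let $L_n=\ln G_A$ for the rectangle, allowing $m=\infty$, and put $f_{n,m}(\beta)=\ln\Tr e^{\beta L_n}$. By (\ref{surface}),
\begin{equation}
\|L_{n+n'}-L_n\otimes1-1\otimes L_{n'}\|\le1 . \label{add}
\end{equation}
Fekete's lemma gives convex functions $f_m$ with $|f_{n,m}(\beta)-nf_m(\beta)|\le|\beta|$. Since $f_{n,m}\to f_{n,\infty}$ for each $n$, we have $f_{n,m}/n\to f:=f_\infty$ as $n,m\to\infty$. Closing the cylinder changes $L_n$ by a bounded operator, which does not affect this limit.

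We show that $f$ is differentiable, by a version of the familiar argument against phase coexistence in one dimension. Suppose that its one-sided derivatives at $\beta$ are $e_-<e_+$. Take $m=\infty$ and let $E_n$ be a random eigenvalue of $L_n$, chosen with probability proportional to $e^{\beta E_n}$. Then $|E_n/n|\le1$ and
\[
\mathbb E\,e^{\lambda E_n/n}=\exp\big[f_{n,\infty}(\beta+\lambda/n)-f_{n,\infty}(\beta)\big].
\]
So every subsequential limit law of $E_n/n$ has a Laplace transform within a factor $e^{2|\beta|}$ of $e^{\lambda e_\pm}$ for $\pm\lambda>0$. Letting $\lambda\to\pm\infty$ shows that it has atoms of mass at least $e^{-2|\beta|}$ at both $e_\pm$.

Fix one limit law and $0<\vartheta<1$. Split the chain into lengths $\lfloor\vartheta n\rfloor$ and $n-\lfloor\vartheta n\rfloor$. By (\ref{add}) and Weyl's inequality, decoupling the two parts moves each ordered eigenvalue by at most $1$. It changes each probability by a factor of at most $e^{2|\beta|}$. Passing to a further subsequence, we find that the fixed law has an atom of mass at least $e^{-6|\beta|}$ at $\vartheta e_++(1-\vartheta)e_-$. This cannot hold for every $\vartheta$.

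Thus $f$ is differentiable, and by convexity $f_{n,m}'/n\to f'$. The same holds for the cylinder. From (\ref{mirror}),
\[
\bar{\mathcal S}_\alpha=\frac{f(2\alpha)-\alpha f(2)}{1-\alpha},\qquad\bar{\mathcal S}_1=f(2)-2f'(2).
\]
Continuity follows, and so does the limit $f(0)=\ln2$ at $\alpha=0$. Theorem \ref{th1} gives $\bar{\mathcal S}_\alpha<\ln2$. For the rectangle, $\|G_A\|\le1.29^n$ by (\ref{T}), while $\Tr G_A^2\ge2^n$. Hence $\bar{\mathcal S}_\alpha\ge\ln2-2\ln1.29>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\langle X\rangle_n=\Tr(G_A^2X)/\Tr G_A^2$. Theorem \ref{th2} and translation invariance around the cylinder give
\begin{equation}
\mathcal S_1=\ln\Tr G_A^2-2n\sum_{k=1}^{n-2}\langle h_{[0,k]}\rangle_n+O(e^{-cn}). \label{ent}
\end{equation}
We compare each term with its value on the infinite strip that covers the cylinder $\Lambda$. All errors below are uniform in $m$.

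By (\ref{rho}), $\ln\Tr G_A^2$ equals $n\ln2$ plus the sum of $\phi(\mathcal C)$ over clusters that use a cut bond. Share each $\phi(\mathcal C)$ equally among its cut bonds. The clusters through a given bond with span less than $n-1$ are the same on the cylinder and on the strip. By (\ref{kp}) the others contribute $O(2^{-n})$. So $\ln\Tr G_A^2$ is proportional to $n$ up to $O(n2^{-n})$.

Let $X$ act on an interval $I$ with $|I|\le n/8$. Insert (\ref{overlap}) twice in $\Tr(G_A^2X)$, reversing all $\Om_i$ in the second copy. Tracing over the sites outside $I$ restores their cut bonds. Expanding as in Section \ref{sec4} gives
\[
\langle X\rangle_n=\sum_\Gamma x_\Gamma\,\frac{Z(\Lambda_I\setminus\Gamma)}{Z(\Lambda)},\qquad|x_\Gamma|\le3^{-|\Gamma|}\|X\| .
\]
Here $\Lambda_I$ is $\Lambda$ without the cut bonds in $I$. The family $\Gamma$ consists of disjoint paths in $\Lambda_I$ that join ends of these bonds, and $|\Gamma|$ is its total length. The ratios lie in $(0,1]$ because loop weights are positive.

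At most $2^k$ paths of length $k$ start from each of the $2|I|$ ends, so $\sum_\Gamma(5/12)^{|\Gamma|}\le36^{|I|}$. Families with $|\Gamma|>n/8$ thus contribute at most $36^{|I|}(4/5)^{n/8}\|X\|$, on either graph. The shorter families are the same on the two graphs. For each of them the ratio is $\exp(-\sum\phi(\mathcal C))$, summed over clusters that meet $\Gamma$ or use a deleted bond. Clusters of span at most $n/8$ again coincide, and by (\ref{kp}) the rest contribute $O(n2^{-n/8})$. Therefore
\[
|\langle X\rangle_n-\langle X\rangle_\infty|\le C\,36^{|I|}e^{-cn}\|X\| .
\]
Apply this in (\ref{ent}) for $k$ up to a small enough fixed multiple of $n$. For larger $k$ use $\|h_{[0,k]}\|\le Ce^{-ck}$. This proves the estimate, and part (i) identifies the limit of $\bar{\mathcal S}^{(m)}$.
\end{proof}

Part (ii) shows that the area law has no constant term, so the topological entanglement entropy on the cylinder vanishes. It also proves, for the hexagonal lattice, the exponential convergence observed numerically in \cite{LTKK}, where the estimate $\bar{\mathcal S}_1\approx0.685$ is reported.

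\section{Conclusion}
\label{sec7}

In the chain, the density matrix is supported on the ground space of the block Hamiltonian and becomes flat for a large block \cite{XKHK2}. By \textbf{Theorem \ref{th1}}, flatness fails by an extensive amount on any bipartite graph with bounded spins whose cut is crossed by a positive density of short cycles. For the hexagonal lattice, \textbf{Theorem \ref{th2}} gives the structure that replaces it: the Gibbs state of a boundary chain with exponentially decaying, size-independent interactions. By \textbf{Theorem \ref{th3}} the entropies per bond converge, and in contrast with the chain their limit depends on the R\'enyi index.

Theorems \ref{th2} and \ref{th3} are restricted to a straight zigzag cut. Locality of $\ln G_A$ needs no symmetry, but its identification with $-H_E/2$ uses the mirror environment. The decay rate obtained here is small, and we do not deduce a bulk gap from it. Locality for boundaries with corners and for the square lattice remains open.

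\appendix

\section{Counting Loops and Strings}
\label{app}

We prove (\ref{loopbound}) and (\ref{stringbound}) by comparison with non-backtracking walks in the half-lattice. Give weight $x$ to each horizontal step and $y$ to each vertical step. Horizontal runs of positive even length and of odd length, in either direction, have total weights
\[
r_0=\frac{2x^2}{1-x^2},\qquad r_1=\frac{2x}{1-x^2}.
\]
Let $\mathcal P$ count nonempty walks from $(0,0)$ to any vertex $(2i,0)$. Let $\mathcal E$ count walks from $(1,0)$ that begin with a downward step and end with an upward step into row $0$. Decomposing a walk into its excursions below row $0$ gives
\begin{equation}
\mathcal P=r_0+r_1^2\,\mathcal E,\qquad\mathcal E=\frac{y^2\mathcal P}{1-r_0y^2\mathcal P}. \label{walk}
\end{equation}
Iterating (\ref{walk}) from $\mathcal P=0$ counts walks of increasing depth. So any positive trial value with $r_0y^2\mathcal P<1$ that is not increased by one iteration is an upper bound.

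\emph{Strings.} Take $x^2=0.2313>2e^{2\eps}/9$ and $y^2=0.11565>e^{2\eps}/9$. Then $r_0<0.6018$ and $r_1^2<1.5658$. The trial value $\mathcal P=0.744$ gives $\mathcal E<0.09075$ and $r_0+r_1^2\mathcal E<0.7439$, so it is an upper bound. Each translation class of strings is counted twice in $\mathcal P$, once per orientation. The two walks around the hexagon below $(0,0)$ are counted as well, and they are not strings. The sum in (\ref{stringbound}) is therefore at most
\[
\tfrac12\mathcal P-x^4y^2<0.372-0.0061=0.3659 .
\]

\emph{Loops.} Take $x^2=y^2=1/5$, so that $r_0=1/2$ and $r_1^2=5/4$. The trial value $\mathcal P=0.684$ is an upper bound, and gives $\mathcal E<0.147$.

Let $p_k$ be the number of translation classes of loops of length $k$. Translate a loop so that its top row is row $0$, and delete its leftmost run in that row, which has at least two edges. Traverse the remainder starting from the right end of this run. We obtain a walk counted by $\mathcal E$ that ends to the left of its start and determines the loop.

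If this walk consists of a downward step, one run and an upward step, the loop is a rectangle of length $4j+2$, with one class for each $j\ge1$. Walks of this form contribute $y^2r_0=0.1$ to $\mathcal E$. By reflection symmetry, at most half of the remaining weight comes from walks that end to the left. Hence
\[
\sum_{k>6}p_k5^{-k/2}\le\sum_{j\ge2}5^{-2j-1}+\frac15\cdot\frac{0.147-0.1}2<0.00504 .
\]

The six corners of a unit cell are equivalent under lattice symmetries, so $kp_k/6$ loops of length $k$ pass through a given corner. For $k=6$ this is one hexagon, of span $1$. A loop of length $k$ has horizontal extent at most $k/2-1$, and hence span at most $k/4$. We also have $2^{1/4}e^\eps/3<e^{-1/10}5^{-1/2}$ and $ke^{-k/10}\le10/e$. In the plane, the sum in (\ref{loopbound}) is therefore at most
\[
\frac{2e^{7\eps}}{243}+\frac{e^\eps}2\cdot\frac{10}e\cdot0.00504<0.0095+0.0095=0.019 .
\]

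On a cylinder, contractible loops lift to planar loops of no smaller span. A winding loop has length $k\ge2n$ and span less than $n$, and at most $2^k$ such loops pass through a corner. Their contribution is $O\big((8e^{2\eps}/9)^n\big)$, where $8e^{2\eps}/9<0.93$. For large $n$ it is below $0.001$, which proves (\ref{loopbound}).

\end{document}
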